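\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\let\theta=\vartheta
\let\rho=\varrho
\def\NN{\mathbb N}
\newcommand{\dn}[1]{\lceil #1\rceil}
\newcommand{\up}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The Erd\H{o}s-P\'osa property: a short proof]{A short proof of Krill's Erd\H{o}s-P\'osa theorems for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a graph $G$ whose induced subgraphs are labelled well-quasi-ordered. Krill proved that $G$ has the $\kappa$-Erd\H{o}s-P\'osa property ($\kappa$-EPP) for all uncountable $\kappa$ if it has a tree-decomposition into finite parts, and that it has the $\aleph_0$-EPP and the ordinary EPP if it is rayless. We prove all three theorems by one greedy construction, with no induction on cardinals and no distinction between regular and singular cardinals. A short supplement shows that a tree-decomposition into finite parts can replace raylessness throughout.
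\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Erd\H{o}s-P\'osa property}

By a classical theorem of Erd\H{o}s and P\'osa \cite{EP}, a graph without $k$ disjoint cycles can be made acyclic by deleting a number of vertices that is bounded in terms of $k$. Krill \cite{Krill} (see also \cite[Chapter~3]{Thesis}) asked what happens when the cycles are replaced by copies of a fixed infinite graph. Here and below, copies are subgraphs and need not be induced.

\begin{defn}
A graph $G$ has the \emph{Erd\H{o}s-P\'osa property (EPP)} if for each $k\in\NN$ there is a number $f(k)\in\NN$ such that, in every graph without $k$ disjoint copies of $G$, some set of at most $f(k)$ vertices meets all copies of $G$.
\end{defn}

Already the ray fails to have this property, so some assumption on $G$ is needed. A class of graphs is \emph{labelled well-quasi-ordered (lwqo)} if, whenever $G_0,G_1,\dots$ are members of the class with vertices labelled from a common finite set, there are $m<n$ and a subgraph embedding $G_m\to G_n$ that preserves the labels. The first main theorem of \cite{Krill} is:

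\begin{restatable}{thm}{finiteEPP}\label{thm:finite}
A rayless graph has the EPP if its induced subgraphs form an lwqo class.
\end{restatable}

This covers, for instance, all graphs whose paths have bounded length; see \cite{Krill}.

\subsection{The $\kappa$-Erd\H{o}s-P\'osa property}

The other two main theorems of \cite{Krill} concern infinitely many disjoint copies.

\begin{defn}
For an infinite cardinal $\kappa$, a graph $G$ has the \emph{$\kappa$-EPP} if, in every graph without $\kappa$ disjoint copies of $G$, some set of fewer than $\kappa$ vertices meets all copies of $G$.
\end{defn}

\begin{restatable}{thm}{countableEPP}\label{thm:countable}
A rayless graph has the $\aleph_0$-EPP if its induced subgraphs form an lwqo class.
\end{restatable}

\begin{restatable}{thm}{uncountableEPP}\label{thm:uncountable}
A graph with a tree-decomposition into finite parts has the $\kappa$-EPP for all uncountable $\kappa$ if its induced subgraphs form an lwqo class.
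\end{restatable}

The purpose of this note is to give a short common proof of Theorems \ref{thm:finite}, \ref{thm:countable} and~\ref{thm:uncountable}. It is contained in Section~\ref{sec:main}. Beyond elementary set theory, the only result we use without proof is K\"onig's infinity lemma. Like Krill's proof, ours yields a linear function $f$ in Theorem~\ref{thm:finite}.

\subsection{Graphs with rays}

In Section~\ref{sec:rays}, which is not needed for the three theorems above, we strengthen Theorems \ref{thm:finite} and~\ref{thm:countable}:

\begin{restatable}{thm}{raysEPP}\label{thm:rays}
A graph with a tree-decomposition into finite parts has the EPP and the $\aleph_0$-EPP if its induced subgraphs form an lwqo class.
\end{restatable}

Every countable graph has such a decomposition, with the finite initial segments of an enumeration of its vertices as parts. For countable graphs, therefore, the lwqo assumption alone suffices.

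\subsection{Comparing the proofs}

Krill's proof \cite[Section~7]{Krill} develops the method by which Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen \cite{BEEGHPT} showed that trees are topologically ubiquitous. Disjoint partial copies of $G$ are grown along a tree, and the well-quasi-order is used to divert a branch into a sibling branch whose image is still unused. We keep this idea.

The difficulty lies in the order of the steps: a branch must be treated while it has more alternatives than there are used vertices. In \cite{Krill} this is achieved by closure operations on subtrees and a transfinite recursion for regular cardinals, followed by two inductions on cardinals with seven cases in total. The singular cases rely on a representation lemma from \cite{BEEGHPT}.

We instead write down the order in advance. The children of each vertex split into finitely many classes so that a child in a class of size $\mu$ has at least $\mu$ alternatives. We number each large class by the ordinals below its size, and rank a vertex by the largest number on its path to the root. Fewer than $\mu$ vertices have rank at most a given $\alpha<\mu$, whether or not $\mu$ is regular. So the copies can be built greedily, in order of rank.

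\section{Preliminaries}

We follow the terminology of \cite{Diestel}, identify cardinals with initial ordinals, and assume that $G$ is non-empty. An \emph{embedding} is an injective map between vertex sets that sends edges to edges. A reflexive and transitive relation $\preceq$ is a \emph{well-quasi-order} if every infinite sequence $q_0,q_1,\dots$ has terms $q_m\preceq q_n$ with $m<n$.

\subsection{Tree order}

In a forest with a root in each component, $u\le v$ means that $u$ lies on the path from $v$ to the root of its component. We put $\dn v:=\{u:u\le v\}$ and $\up v:=\{u:u\ge v\}$. The set $\dn v$ is always finite. A set $D$ is \emph{down-closed} if $\dn v\subseteq D$ for all $v\in D$.

\subsection{Elimination trees}

An \emph{elimination tree} of $G$ is a rooted tree on $V(G)$, not necessarily a subgraph of $G$, in which the ends of every edge of $G$ are comparable. The following facts are standard; the second is the usual construction of a normal spanning tree.

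\begin{lemma}\label{lem:tree}
A graph with a tree-decomposition into finite parts has an elimination tree. A rayless graph has a rayless elimination tree.
\end{lemma}

\begin{proof}
Root the decomposition tree at a node with a non-empty part. The nodes whose parts contain a vertex $v$ form a subtree; let $x(v)$ be its least node. Fix a linear order of $V(G)$, and put $u<v$ if $x(u)<x(v)$, or if $x(u)=x(v)$ and $u$ precedes $v$. This partial order has a least element, and the elements below any vertex form a finite chain, so it is the order of a rooted tree. If $u$ and $v$ are adjacent, they share a part. Then $x(u)$ and $x(v)$ are comparable, and hence so are $u$ and $v$.

Now let $G$ be rayless. Take any root $r$. From each component $C$ of $G-r$ choose a child $v$ of $r$ and put $C_v:=C$. Continue level by level: in each component $C$ of $C_v-v$ choose a neighbour $w$ of $v$, make it a child of $v$, and put $C_w:=C$. The resulting tree is rayless, as all its edges not incident with $r$ belong to $G$. It contains every vertex, since a vertex that is never chosen would lie in $C_v$ for all $v$ along a ray. Incomparable vertices lie in distinct components of $G-r$ or of some $C_v-v$, so they are not adjacent in $G$.
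\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Throughout this section, $G$ is a graph whose induced subgraphs form an lwqo class, and $T$ is an elimination tree of $G$.

Some ingredients have counterparts in earlier work. Lemma~\ref{lem:wqo} takes the place of Krill's hinged embeddings, and Lemma~\ref{lem:partition} is a form of \cite[Lemma~3.3]{BEEGHPT} that treats all cardinals at once. Definition~\ref{def:suitable} and the diversion in Lemma~\ref{lem:extend} are adapted from \cite{BEEGHPT,Krill}. The new ingredient is the rank in Definition~\ref{def:rank}.

\subsection{Classes}

For a finite set $A\subseteq V(G)$, let $M_A$ be the set of embeddings $G\to G$ that fix $A$ pointwise. For $Y,Y'\subseteq V(G)$, write $Y\preceq_A Y'$ if $h(Y)\subseteq Y'$ for some $h\in M_A$.

\begin{lemma}\label{lem:wqo}
The relation $\preceq_A$ is a well-quasi-order on the subsets of $V(G)$.
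\end{lemma}

\begin{proof}
It is reflexive and transitive because $M_A$ contains the identity and is closed under composition. Given $Y_0,Y_1,\dots$, let the $n$th labelling of $G$ record for each vertex whether it lies in $Y_n$, and which element of $A$ it is, if any. These labels come from one finite set, and $G$ is an induced subgraph of itself. So for some $m<n$ there is an embedding $G\to G$ that takes the $m$th labelling to the $n$th. It fixes $A$ pointwise and maps $Y_m$ into $Y_n$.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $(Q,\preceq)$ be well-quasi-ordered and put $U(q):=\{q'\in Q:q\preceq q'\}$. Then $Q$ has a partition into finitely many classes $Q_n$ such that $|Q_n|\le|U(q)|$ for all $q\in Q_n$.
\end{lemma}

\begin{proof}
For $n=0,1,\dots$, as long as $R_n:=Q\setminus\bigcup_{m<n}U(q_m)$ is non-empty, choose $q_n\in R_n$ with $|U(q_n)|$ minimum and put $Q_n:=R_n\cap U(q_n)$. The process stops, because $q_m\not\preceq q_n$ for $m<n$. Every $q\in Q_n$ satisfies $|Q_n|\le|U(q_n)|\le|U(q)|$.
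\end{proof}

For each vertex $t$ of $T$, compare its children $s,s'$ by $\up s\preceq_{\dn t}\up{s'}$. By the two lemmas, we can fix a partition of the children of $t$ into finitely many \emph{classes} such that:
\begin{itemize}
\item[$(*)$] If $s$ lies in a class of size $\mu$, then there are at least $\mu$ children $s'$ of $t$ for which some $h\in M_{\dn t}$ maps $\up s$ into $\up{s'}$.
\end{itemize}

\subsection{Ranks}\label{subsec:ranks}

In this subsection and the next we also fix:
\begin{itemize}
\item a finite or infinite cardinal $\kappa\ge1$, the number of copies we want, and
\item a threshold $\theta\in\{\aleph_0,\aleph_1\}$, where $\theta=\aleph_0$ is allowed only if $T$ is rayless.
\end{itemize}
Take $\kappa$ disjoint copies of $G$, each with its copy of $T$ and of the classes, and let $F$ be the forest formed by these trees. We regard the $\kappa$ roots of $F$ as one further class.

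\begin{defn}[index, rank, piece]\label{def:rank}
Give each vertex $v$ of $F$ an ordinal \emph{index} $\iota(v)$ as follows, treating the non-root vertices alike in all copies of $T$. In a class of size less than $\theta$, every index is $0$. A class of size $\mu\ge\theta$ is indexed bijectively by the ordinals below $\mu$. The \emph{rank} of $v$ is
\[
\rho(v):=\max\{\iota(u):u\le v\}.
\]
Delete from $F$ all edges whose ends differ in rank. The vertex sets of the resulting components are the \emph{pieces}.
\end{defn}

\begin{lemma}\label{lem:count}
If $\mu\ge\theta$ is a cardinal and $\alpha<\mu$ is an ordinal, then fewer than $\mu$ vertices of $F$ have rank at most $\alpha$.
\end{lemma}

\begin{proof}
These vertices induce a down-closed subforest $F'$, which meets each class in fewer than $\theta$ or in at most $|\alpha+1|$ vertices. Its roots lie in one class, and the children of each vertex lie in finitely many classes.

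If $\mu=\aleph_0$, then $\theta=\aleph_0$ and $\alpha$ is finite. So $F'$ is rayless, is locally finite and has finitely many components. By K\"onig's infinity lemma it is finite.

If $\mu$ is uncountable, then $\nu:=\max(|\alpha|,\aleph_0)<\mu$. The forest $F'$ has at most $\nu$ roots, and each vertex has at most $\nu$ children in $F'$. Hence each of its countably many levels has size at most $\nu$, and $|F'|\le\nu$.
\end{proof}

The rank is constant on each piece. Well-order the pieces so that those of smaller rank come first, and let $D_B$ be the union of the pieces that precede the piece $B$. Any vertex below $v$ lies in the piece of $v$ or has smaller rank than $v$, so $D_B$ and $D_B\cup B$ are down-closed.

\subsection{Suitable maps}

Let $\Gamma$ be a graph.

\begin{defn}[suitable]\label{def:suitable}
Let $D\subseteq V(F)$ be down-closed. An injection $\varphi\colon D\to V(\Gamma)$ is \emph{suitable} if, for each $v\in D$, the copy of $G$ containing $v$ has an embedding into $\Gamma$ that agrees with $\varphi$ on $\dn v$.
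\end{defn}

The union of a chain of suitable maps is clearly suitable.

\begin{lemma}\label{lem:extend}
If a piece $B$ contains no root of $F$, then every suitable map $\varphi$ on $D_B$ extends to a suitable map on $D_B\cup B$.
\end{lemma}

\begin{proof}
Let $s$ be the least vertex of $B$ and $t$ its parent. Then $\rho(t)<\rho(s)$, so $t\in D_B$ and $\iota(s)=\rho(s)>0$. The class of $s$ therefore has size $\mu\ge\theta$, and $\rho(s)<\mu$. By Lemma~\ref{lem:count}, the set $X:=\varphi(D_B)$ has size less than $\mu$.

Identify $G$ with its copy containing $B$, and let $g\colon G\to\Gamma$ be an embedding that agrees with $\varphi$ on $\dn t$. The sets $g(\up{s'})$, for the children $s'$ of $t$, are pairwise disjoint, so fewer than $\mu$ of them meet $X$. By $(*)$ there is an $h\in M_{\dn t}$ such that $g(h(\up s))$ avoids $X$. Extend $\varphi$ by using $g\circ h$ on $B$. As $B\subseteq\up s$, the extension is injective. It agrees with the embedding $g\circ h$ on $\dn t\cup B$, which contains $\dn v$ for every $v\in B$. So it is suitable.
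\end{proof}

\begin{lemma}\label{lem:greedy}
Suppose that, for each piece $B$ containing a root of $F$, no set of at most $|D_B|$ vertices meets all copies of $G$ in $\Gamma$. Then $\Gamma$ contains $\kappa$ disjoint copies of $G$.
\end{lemma}

\begin{proof}
We build a suitable map $\varphi$ piece by piece, starting from the empty map and taking unions at limits. If the next piece $B$ contains no root, we apply Lemma~\ref{lem:extend}. Otherwise $B$ is down-closed, and by assumption its copy of $G$ has an embedding into $\Gamma-\varphi(D_B)$. Using this embedding on $B$ keeps $\varphi$ suitable.

In the end $\varphi$ is an injection defined on all $\kappa$ copies of $G$. Both ends of any edge of these copies lie in a common set $\dn v$, so $\varphi$ maps this edge to an edge of $\Gamma$.
\end{proof}

\subsection{Deducing the main theorems}

It remains to bound $|D_B|$ for the pieces $B$ that contain a root.

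\uncountableEPP*

\begin{proof}
Choose $T$ by Lemma~\ref{lem:tree} and let $\theta:=\aleph_1\le\kappa$. Every root of $F$ has rank less than $\kappa$, so its piece $B$ satisfies $|D_B|<\kappa$ by Lemma~\ref{lem:count}. Thus, unless some set of fewer than $\kappa$ vertices meets all copies of $G$ in $\Gamma$, Lemma~\ref{lem:greedy} gives $\kappa$ disjoint copies.
\end{proof}

\countableEPP*

\begin{proof}
By Lemma~\ref{lem:tree} we can choose $T$ rayless. The preceding proof then applies with $\theta=\kappa=\aleph_0$.
\end{proof}

\finiteEPP*

\begin{proof}
Choose $T$ rayless, let $\theta:=\aleph_0$, and let $\kappa:=k\ge1$ be finite. All roots have index $0$, so the pieces of rank $0$ are exactly the $k$ pieces that contain a root. They have a common size $c$, which does not depend on $k$ and is finite by Lemma~\ref{lem:count}. Each such piece $B$ satisfies $|D_B|\le c(k-1)$. By Lemma~\ref{lem:greedy} we may take $f(k):=c(k-1)$.
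\end{proof}

\section{Graphs with rays}\label{sec:rays}

We now turn to Theorem~\ref{thm:rays}. When $T$ has rays we use $\theta=\aleph_1$, so the pieces of rank $0$ may be countably infinite. We shall embed these a finite portion at a time.

Let $G$ be as in Section~\ref{sec:main}. Call a finite set $A\subseteq V(G)$ \emph{closed} if the orbit $M_Av:=\{h(v):h\in M_A\}$ is infinite for every vertex $v\notin A$. This imitates algebraic closure in model theory, and Lemma~\ref{lem:separate} is the analogue for embeddings of Neumann's separation lemma for permutation groups \cite{Neumann}.

\begin{lemma}\label{lem:closed}
Every finite set $A\subseteq V(G)$ is contained in a finite closed set.
\end{lemma}

\begin{proof}
Let $A'\supseteq A$ be the set of vertices $v$ for which $M_Av$ is finite. Apply Lemma~\ref{lem:partition} to the singletons ordered by $\preceq_A$. Each vertex of $A'$ lies in a finite class of this partition, so $A'$ is finite. Every $h\in M_A$ satisfies $M_Ah(v)\subseteq M_Av$, so it maps $A'$ into itself and hence permutes $A'$.

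Given $v\notin A'$, we can thus find $h_0,h_1,\ldots\in M_A$ that take distinct values at $v$ and all induce the same permutation of $A'$, of order $m$ say. The embeddings $h_0^{m-1}\circ h_n$ lie in $M_{A'}$ and still take distinct values at $v$. So $A'$ is closed.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $A$ be closed, and let $Y\subseteq V(G)\setminus A$ and $Z\subseteq V(G)$ be finite. Then $h(Y)\cap Z=\emptyset$ for some $h\in M_A$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$, for all $Z$ simultaneously; the case $Y=\emptyset$ is trivial. Pick $y\in Y$ and put $Y':=Y\setminus\{y\}$. Repeated use of the induction hypothesis gives $h_0,h_1,\ldots\in M_A$ such that the sets $h_n(Y')$ avoid $Z$ and each other. We are done if $h_n(y)\notin Z$ for some $n$. Otherwise we may pass to a subsequence and assume that $h_n(y)$ is the same vertex $z$ for all $n$. By injectivity $z\notin A$, so some $g\in M_A$ has $g(z)\notin Z$. One of the disjoint sets $g(h_n(Y'))$ avoids $Z$, and then $h:=g\circ h_n$ is as required.
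\end{proof}

\raysEPP*

\begin{proof}
Choose $T$ by Lemma~\ref{lem:tree}, and use Section~\ref{subsec:ranks} with $\theta:=\aleph_1$ and $1\le\kappa\le\aleph_0$. All roots have index $0$. In each copy of $G$, the vertices of rank $0$ correspond to the same set $D\subseteq V(G)$, which does not depend on $\kappa$ and is countable by Lemma~\ref{lem:count}. By Lemma~\ref{lem:closed} there are finite closed sets $A_0\subseteq A_1\subseteq\cdots$ whose union contains $D$.

Suppose that $\Gamma-X$ contains a copy of $G$ for all finite $X$ if $\kappa=\aleph_0$, and for all $X$ with $|X|\le|A_0|(\kappa-1)$ if $\kappa$ is finite. It suffices to find a suitable map on the vertices of rank $0$. Indeed, no later piece contains a root, so Lemma~\ref{lem:extend} extends this map piece by piece to all of $V(F)$, which gives $\kappa$ disjoint copies of $G$ as before.

We proceed in $\omega$ steps. At any time, finitely many $i<\kappa$ are \emph{active}; initially none are. Each active $i$ has an embedding $e_i\colon G\to\Gamma$ and a number $n_i$, such that the sets $e_i(A_{n_i})$ are pairwise disjoint. Write $X$ for the current union of these sets. There are two kinds of step, and both preserve disjointness.
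\begin{itemize}
\item To \emph{activate} $i$, choose an embedding $e_i\colon G\to\Gamma-X$ and put $n_i:=0$.
\item To \emph{advance} an active $i$ with $n_i=n$, use Lemma~\ref{lem:separate} to find $h\in M_{A_n}$ that maps $A_{n+1}\setminus A_n$ outside $e_i^{-1}(X)$. Replace $e_i$ by $e_i\circ h$ and $n_i$ by $n+1$. This does not change $e_i$ on $A_n$.
\end{itemize}
We activate every $i<\kappa$ and advance each infinitely often. If $\kappa$ is finite we perform all activations first, so that $|X|\le|A_0|(\kappa-1)$ at each of them. Thus every step is possible.

Finally, send the $i$th copy of $v\in D$ to the eventual value of $e_i(v)$. Any finitely many vertices of rank $0$ lie, from some step on, in the sets $A_{n_i}$ of their respective copies, where their images are distinct and no longer change. Hence this map is injective and suitable.
\end{proof}

\end{document}
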